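\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\pd}{\partial}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
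\numberwithin{equation}{subsection}

\title{Supersymmetry Enhancement from Boundary Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gang--Yamazaki and Gang--Kim--Stubbs conjectured that a family of abelian three-dimensional $\CN=2$ Chern--Simons-matter theories has $\CN=4$ supersymmetry and trivial Higgs and Coulomb branches. We prove this for the local operators of their holomorphic-topological twists, realized as self-extensions of a boundary vertex algebra.
\end{abstract}

\maketitle
\tableofcontents

A gauge theory can have more supersymmetry in the infrared than its Lagrangian displays. Gang and Yamazaki \cite{GY} conjectured that this happens in one of the smallest three-dimensional $\CN=2$ theories: $U(1)$ at Chern--Simons level $\pm\frac32$, coupled to one chiral multiplet, should flow to an $\CN=4$ fixed point. The fixed point should have \emph{rank $0$}, meaning that its Higgs and Coulomb branches are points. Gang, Kim, and Stubbs \cite{GKS} extended the conjecture to a sequence of theories $\CT_r$, $r\geq1$, whose first member is the Gang--Yamazaki theory. The theory $\CT_r$ has gauge group $U(1)^r$, one chiral multiplet of charge $1$ for each factor, bare levels $K_{ij}=2\min(i,j)$, and a superpotential given by a sum of $r-1$ monopole operators. These examples underlie a growing body of work on non-unitary topological field theories, rational vertex algebras, and Nahm sums; see e.g. \cite{GKLSY, FGK, CGK, Yoshida}.

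The conjecture is supported by expansions of the superconformal index, by a match of central charges, and by the existence of two dressed monopole operators with the quantum numbers of the missing supercurrents \cite{GY,GKS}. It would also follow from proposed dualities with nonabelian theories \cite{Benvenuti, OS}, which have been tested by counting vacua and comparing indices. To our knowledge, the extra supercharges themselves have not been constructed. They carry magnetic flux and so are invisible in perturbation theory.

The holomorphic-topological ($HT$) twist turns the conjecture into an algebraic problem. This twist is expected to be invariant under renormalization group flow \cite{CDG}, and the twisted form of an $\CN=4$ stress tensor multiplet is the raviolo $N=2$ superconformal algebra of Garner--Raghavendran--Williams \cite{GRWenhance, GRW}. That algebra should therefore act on the twisted local operators of the ultraviolet theory $\CT_r$. This form of the conjecture is the starting point of Ferrari--Garner--Kim \cite{FGK}.

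In this paper we prove it for every $r$. Theorem \ref{thm:main} constructs the action on the whole algebra $\CV_r$ of local operators. Theorem \ref{thm:BPS} shows that the identity is the only operator saturating the BPS bound, and Corollary \ref{cor:twists} deduces that neither topological twist has any other local operator. The supercurrents are the two predicted monopoles and there are no others (Corollary \ref{cor:low}), so the enhancement is to exactly $\CN=4$.

We reach $\CV_r$ through a boundary. Costello--Dimofte--Gaiotto \cite{CDG}, following \cite{CG}, proposed that bulk operators are the self-extensions of the vacuum module of a sufficiently large boundary vertex algebra. Zeng \cite{Zeng} verified this for Landau--Ginzburg models and some abelian gauge theories. In the absence of a superpotential we prove it, as an isomorphism of graded vector spaces and for every level matrix $K$ with positive even entries, for a commutative vertex algebra $B_K$ whose character is the Nahm sum of $K$ (Theorem \ref{thm:bulkboundary}). In particular, $\CV_1$ is the BRST cohomology of the Gang--Yamazaki theory, with all monopole sectors included. For $r>1$ one must also give a meaning to the monopole superpotential, cf. the open questions in \cite{CGK}. We show that deforming $B_K$ by couplings with the charges of the superpotential terms leads to exactly one vertex algebra, namely
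\[
B_r=\C[x,\pd x,\pd^2x,\dots]/(x^{r+1},\pd(x^{r+1}),\dots)\,,
\]
and we define $\CV_r=\Ext^\bullet_{B_r}(B_r,B_r)$. We prove that its Euler characteristic is the superconformal index of $\CT_r$. All of our results concern this twisted algebra; we make no claim about the untwisted renormalization group flow.

In this description both supercurrents have a simple origin. One is the generator $x$. The other is the first-order term in the deformation of $B_r$ to the $(2,2r+3)$ Virasoro minimal model. The fact that $x$ deforms to a stress tensor is what makes the two supercharges anticommute to a translation.

Section \ref{sec:review} collects definitions and the known results we use. Section \ref{sec:bulk} relates the bulk and boundary descriptions, introduces the superpotential, and proves the BPS bound. Section \ref{sec:susy} constructs the superconformal symmetry and computes the topological twists.

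\section{Aspects of the Twisted Theories}
\label{sec:review}

This section fixes our conventions. Duals and spaces of homomorphisms are taken in the graded sense. We write $\Res_z$ for the coefficient of $z^{-1}$, and $\delta_1,\dots,\delta_r$ for the standard basis of $\Z^r$, with $\delta_0=0$.

\subsection{The raviolo $N=2$ superconformal algebra}
\label{sec:SCA}

Let $\fk$ be the centerless $N=2$ Lie superalgebra. It is spanned by bosons $G[f],S[f]$ and fermions $\theta^\pm[f]$, linear in $f\in\C[z^{\pm1}]$, whose nonzero brackets are
\begin{equation}
\label{eq:N=2}
\begin{gathered}
{[G[f],G[g]]}=G[f'g-fg']\,,\qquad [G[f],S[g]]=-S[fg']\,,\\
[G[f],\theta^\pm[g]]=\theta^\pm[\tfrac12f'g-fg']\,,\qquad [S[f],\theta^\pm[g]]=\pm\theta^\pm[fg]\,,\\
[\theta^+[f],\theta^-[g]]=G[fg]+\tfrac12S[f'g-fg']\,.
\end{gathered}
\end{equation}
Polynomials $f$ give a subalgebra $\fk_+$. The raviolo $N=2$ superconformal algebra of \cite{GRW}, at vanishing central charge, is the semidirect product $\fk_+\ltimes\Pi(\fk/\fk_+)$, where $\Pi$ reverses parity.

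Let $\CV$ be an associative superalgebra graded by a spin $J$ and a charge $S$. An \emph{$N=2$ superconformal structure} on $\CV$ consists of an action of $\fk_+$ by derivations, with $G[z]=J$ and $S[1]=S$, and an odd linear map $\chi$ from $\fk/\fk_+$ to the supercenter of $\CV$ such that
\begin{equation}
\label{eq:chi}
a\cdot\chi(b)=(-1)^{|a|}\chi([a,b])\,.
\end{equation}
Multiplication by the image of $\chi$ then extends the action of $\fk_+$ to the full raviolo algebra. In the language of \cite{GW}, this gives four mutually local raviolo fields on $\CV$ with the $N=2$ operator products.%
\footnote{We do not construct fields for the other elements of $\CV_r$, and do not need them.} %
They correspond to the operators
\[
\sigma=\chi(S[z^{-1}])\,,\qquad Q^\pm=\chi(\theta^\pm[z^{-1}])\,,\qquad \Gamma=\chi(G[z^{-1}])\,.
\]

Put $J_A=J+\frac12S$ and $J_B=J-\frac12S$. The \emph{BPS bound} of \cite{GRW} is $J\geq\frac12|S|$. The Coulomb and Higgs branch chiral rings lie in the subspaces $J_A=0$ and $J_B=0$, and the $A$- and $B$-twists are the cohomologies of $\theta^-[1]$ and $\theta^+[1]$, respectively. It is convenient to compute with $J_B$, which we call the \emph{weight}.

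\subsection{Monopole operators}
\label{sec:monopoles}

Let $K$ be a symmetric $r\times r$ matrix with positive even entries. Consider the $U(1)^r$ theory with bare levels $K$, one chiral multiplet for each factor, and no superpotential. Its twisted local operators are monopoles $V_m$ of \emph{flux} $m\in\Z^r$, dressed by the fields $b,\pd c,\phi,\psi$; see \cite{CDG,Zeng}.%
\footnote{Our flux is the negative of that in \cite{GKS,FGK}. The effective level matrix is $K-\frac12\,\mathrm{id}$.}

Explicitly, put $e=Km$. We take bosons $b_{i,n}$ and fermions $c_{i,n}$ for $n\geq1$, and bosons $\phi_{i,n}$ and fermions $\psi_{i,n}$ for $n\geq0$. Let $\CM_m$ be spanned by the products of $V_m$ with monomials in these variables that satisfy Gauss's law $\#\phi_i-\#\psi_i=e_i$. The cohomological degree is $\#c+\#\psi$. The variables $b_{i,n},c_{i,n},\phi_{i,n}$ have weight $n$, the variable $\psi_{i,n}$ has weight $n+1+m_i$, and $V_m$ has weight $\frac12m\cdot e$. Each weight space is finite-dimensional.

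Write $\phi_i(z)=\sum\phi_{i,n}z^n$ and $\psi_i(z)=\sum\psi_{i,n}z^n$. Let $\rho_{i,n}$ be the derivation $\phi_i(z)\mapsto z^n\phi_i(z)$, $\psi_i(z)\mapsto-z^n\psi_i(z)$, let $p_{i,n}=n\,\pd/\pd b_{i,n}$, and set
\begin{equation}
\label{eq:g}
g_i(z)=z^{m_i}\exp\Big(-\sum_{n\geq1}\tfrac1n\,p_{i,n}z^{-n}\Big)\,.
\end{equation}
The BRST differential is
\begin{equation}
\label{eq:BRST}
Q=\sum_i\Res_z g_i(z)\phi_i(z)\psi_i(z)+\sum_{i,n}c_{i,n}\Big(\rho_{i,n}-\sum_jK_{ij}p_{j,n}\Big)\,.
\end{equation}
Thus $\CM_m$ is a relative Chevalley--Eilenberg complex with ghosts $c,\phi$. Its coefficient module is the flux $m$ sector of the Dirichlet boundary algebra of \cite{CDG}: a spectrally flowed vacuum module for abelian currents of level $K$ and the charged odd currents $g_i(z)\psi_i(z)$.

When $K_{ij}=2\min(i,j)$ we set $S(m)=\sum_i i\,m_i$, and define the $R$-charge to be the cohomological degree plus $S$. The trace of $(-1)^Rq^J\eta^S$ on $\bigoplus_m H^\bullet(\CM_m)$ is
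\begin{equation}
\label{eq:index}
I_r(q,\eta)=\sum_{m\in\Z^r}(-q^{1/2}\eta)^{S(m)}q^{m\cdot e/2}\prod_{i=1}^r\Res_\zeta\,\zeta^{-e_i-1}\frac{(q^{1+m_i}\zeta^{-1};q)_\infty}{(\zeta;q)_\infty}\,.
\end{equation}
This is the superconformal index of $\CT_r$ \cite{GKS,CGK}, up to $\eta\leftrightarrow\eta^{-1}$.

\subsection{Principal subspaces and minimal models}
\label{sec:principal}

A commutative vertex algebra is a commutative algebra with a derivation $\pd$. Let $B_K$ be the one with generators $X_1,\dots,X_r$ and relations $X_i\pd^dX_j=0$ for $0\leq d<K_{ij}$. We give $X_i$ flux $\delta_i$ and weight $\frac12K_{ii}$. For $K_{ij}=2\min(i,j)$, the character of $B_K$ is the half-index computed in \cite{GKS}.

A $B_K$-module is a graded vector space with commuting fields $X_i(z)=\sum_{n\in\Z}X_{i,n}z^n$ obeying the same relations. For $a\in\Z^r$, let $P^a$ be the module freely generated by a vector killed by all $X_{i,n}$ with $n<a_i$. Then $P^0=B_K$, and rescaling $X_i(z)$ by $z^{a_i}$ identifies the rings $P^a$ and $B_K$.

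We will use variables that each carry a \emph{color} in $\{1,\dots,r\}$. A function of colored variables is a family of functions, one for each coloring, and permutations act on variables and colors simultaneously. Put
\[
\Delta(w)=\prod_{\alpha<\beta}(w_\alpha-w_\beta)^{K_{i_\alpha i_\beta}}\,,
\]
where $i_\alpha$ is the color of $w_\alpha$. Evaluating a functional on $\prod_\alpha X_{i_\alpha}(w_\alpha)$ identifies the dual of $P^a$ with the symmetric polynomials divisible by $\Delta(w)\prod_\alpha w_\alpha^{a_{i_\alpha}}$, as in \cite{FS}. There is an exact sequence
\begin{equation}
\label{eq:sesK}
0\longrightarrow P^{a+K\delta_i}\xrightarrow{\ X_{i,a_i}\ }P^a\longrightarrow P^{a+\delta_i}\longrightarrow0\,.
\end{equation}
Indeed, its dual says that setting one variable of color $i$ to zero is a surjection on symmetric polynomials, with kernel generated by the product of the variables of that color.

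Let $B_r$ be the commutative vertex algebra with one generator $x$, of $S$-charge $1$ and weight $1$, and the relation $x^{r+1}=0$. Write $x(z)=\sum x_nz^n$, define its modules $P^a$ for $a\in\Z$ as above, and put $P^a_j=P^a/(x_a^{j+1})$ for $0\leq j\leq r$. Thus $P^a_r=P^a$ and $P^a_0=P^{a+1}$. We call $\prod x_n^{f_n}$ a \emph{Gordon monomial} if $f_n+f_{n+1}\leq r$ for all $n$. We use the following classical results.

\begin{itemize}
\item[(F1)] The Gordon monomials in the $x_n$, $n\geq a$, with $f_a\leq j$ form a basis of $P^a_j$. For $1\leq j\leq r$, multiplication by $x_a^j$ identifies $P^{a+1}_{r-j}$ with the kernel of $P^a_j\to P^a_{j-1}$ \cite{FS,CapLM,CalLM}.
\item[(F2)] For $K_{ij}=2\min(i,j)$, the algebras $B_r$ and $B_K$ have the same dimension in each $S$-charge and weight. This is Andrews' generating function for Gordon monomials \cite[Chapter 7]{Andrews}.
\item[(F3)] The simple $(2,2r+3)$ Virasoro vertex algebra has pairwise non-isomorphic simple modules $M_0,\dots,M_r$, with $M_0$ the vacuum module. The level $d$ subspace $M_j[d]$ has dimension equal to the number of sequences $(f_n)_{n\geq1}$ of non-negative integers with $\sum nf_n=d$, $f_1\leq j$, and $f_n+f_{n+1}\leq r$. In $M_0$, the vector $L_{-2}^{r+1}|0\rangle$ is a combination of monomials in the $L_{-n}$, $n\geq2$, with at most $r$ factors \cite{FNO,FF}.
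\end{itemize}

\subsection{Self-extensions}
\label{sec:cochains}

Let $B$ be $B_K$ or $B_r$. Extension groups are taken in the category of all graded $B$-modules and summed over shifts of the grading. The \emph{mode algebra} is the commutative ring $U=\varprojlim P^a$, where the limit is taken separately in each degree. The kernels of $U\to P^a$ define a topology on $U$, and $B$-modules are the same as discrete graded $U$-modules.

We call a homogeneous multilinear map \emph{continuous} if it is continuous in each argument from $U$, for fixed homogeneous arguments to its right and uniformly in the arguments to its left. Inserting one continuous map into another gives a continuous map. For modules $N,M$, let $C^p(N,M)$ be spanned by the continuous maps $U^p\times N\to M$, with differential
\begin{equation}
\label{eq:hoch}
\begin{aligned}
df(u_0,\dots,u_p;v)&=u_0f(u_1,\dots,u_p;v)+\sum_{\alpha=1}^p(-1)^\alpha f(\dots,u_{\alpha-1}u_\alpha,\dots;v)\\
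&\quad+(-1)^{p+1}f(u_0,\dots,u_{p-1};u_pv)\,.
\end{aligned}
\end{equation}
This complex computes $\Ext^\bullet(N,M)$. Indeed, $\Hom_{cont}(U,-)$ is right adjoint to the exact forgetful functor from modules to graded vector spaces. Iterating it gives an injective resolution of $M$, and applying $\Hom(N,-)$ to that resolution gives $C^\bullet(N,M)$. Insertion into the last argument makes $\Ext^\bullet(B,B)$ an associative algebra. Its parity is the cohomological degree mod $2$.

\section{Bulk Operators from the Boundary}
\label{sec:bulk}

We first show that the self-extensions of $B_K$ reproduce the BRST cohomology in every monopole sector. We then specialize to $\CT_r$, turn on the superpotential, and bound the spins of the resulting operators.

\subsection{A residue complex}
\label{sec:residue}

We begin with an upper bound on extensions of $B_K$-modules. It is an analog, for the mode algebra, of the Koszul property of $B_K$ proved in \cite{DFKR}. For $k\in\Z_{\geq0}^r$ put $|k|=\sum k_i$ and
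\[
F^a_k=q^{\frac12\sum_ik_i(k_i+1)-\frac12k\cdot Kk-a\cdot k}\prod_i(q;q)_{k_i}^{-1}\,.
\]
We set $F^a_k=0$ for all other $k\in\Z^r$, and write $\ch$ for the character with respect to weight.

\begin{lemma}
\label{lem:bound}
Let $M$ be a $B_K$-module.
\begin{itemize}
\item[1)] $\Ext^p(P^a,M)$ vanishes in flux $m$ unless $M$ is nonzero in some flux $m+k$ with $k\in\Z^r_{\geq0}$ and $|k|=p$.
\item[2)] If $M$ is concentrated in flux $l$ and $\ch M\in\Z(\!(q)\!)$, then the flux $l-k$ part of $\Ext^{|k|}(P^a,M)$ has character at most $F^a_k\ch M$, coefficientwise.
\end{itemize}
\end{lemma}

\begin{proof}
We induct on $p$, the case $p=0$ being the inclusion $\Hom(P^a,M)\subset M$. The colimit of the functors $\Hom(P^a,-)$, as all $a_i\to-\infty$, is the forgetful functor. It is exact, so for $p>0$ each class in $\Ext^p(P^a,M)$ is killed by finitely many pullbacks of the form
\[
\Ext^p(P^{a+\delta_i},M)\longrightarrow\Ext^p(P^a,M)\,.
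\]
By Eq. \eqref{eq:sesK}, the kernel of this map is a quotient of $\Ext^{p-1}(P^{a+K\delta_i},M)$, shifted by flux $-\delta_i$ and weight $-a_i-\frac12K_{ii}$. This proves 1). For 2), the bounds on the successive kernels telescope, because
\[
F_k^{a+\delta_i}-F_k^a=q^{-a_i-K_{ii}/2}F^{a+K\delta_i}_{k-\delta_i}
\]
and $F^a_k\to0$ as $a\to-\infty$ for $k\neq0$.
\end{proof}

Let $\CF_m$ be the space of polynomials $A(y;w)$ in colored variables, antisymmetric in $y$ and symmetric in $w$, where in each color $i$ the number of $w$'s minus the number of $y$'s is $m_i$. Its homological degree is the number of $y$'s. It is dual to the span of the monomials in $\phi,\psi$ with $\#\phi_i-\#\psi_i=m_i$.

From now on we regard the $p_{i,n}$ as generators of a polynomial ring $\Lambda$. It acts on $\CF_m$ by $p_{i,n}\mapsto\sum w^n-\sum y^n$, where the sums run over variables of color $i$. Equivalently, the series \eqref{eq:g} acts by the expansion at $z=\infty$ of $\prod(z-w)/\prod(z-y)$. Given Laurent series $h_1,\dots,h_r$ in $z^{-1}$, define
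\[
(d_hA)(y;w)=\sum_i\Res_z h_i(z)A(z,y;z,w)\,,
\]
where $z$ has color $i$ in the $i$th term. This operator is $\Lambda$-linear and squares to zero. We write $g^K$ for the tuple of series $\prod_jg_j^{K_{ij}}$.

\begin{proposition}
\label{prop:residue}
The flux $m$ part of $\Ext^\bullet(B_K,B_K)$ is dual to the homology of $(\CF_m,d_{g^K})$. Here a polynomial $A$ with $k_i$ variables $y$ of color $i$ has weight $\deg A+\sum_i(1+e_i)k_i+\frac12m\cdot e$.
\end{proposition}

\begin{proof}
Let $\CR^p$ be the space of antisymmetric polynomials in $p$ colored variables, divided by $\Delta(y)$. Let $M$ be a subquotient of the module $B_K$. We give $\CE^\bullet(M)=\Hom(\CR^\bullet,M)$ the differential
\[
(d\xi)(F)=\sum_i\Res_zX_i(z)\,\xi\big(F(z,-)\big)\,,
\]
where $z$ has color $i$ and $F$ is expanded at $z=\infty$. The sum is finite because the weights of $M$ are bounded below. The dual of $\CE^\bullet(B_K)$ consists of the functions $A(y;w)\Delta(w)/\Delta(y)$, and its differential inserts $z$ in both sets of variables and takes the residue. In flux $m$ this is $(\CF_m,d_{g^K})$.

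For a cochain $f\in C^p(B_K,M)$, set
\[
\res(f)(F)=\sum_{\text{colors}}\Res_{y_1}\cdots\Res_{y_p}F(y)\,f\big(X_{i_1}(y_1),\dots,X_{i_p}(y_p);1\big)\,.
\]
By continuity the last factor lies in $M(\!(y_1)\!)\cdots(\!(y_p)\!)$, and we expand $F$ in the region $|y_1|\gg\dots\gg|y_p|$. The map $\res$ preserves weights if a functional on functions $F$ of degree $D$ is given weight $D+\sum_ik_i(1-\frac12K_{ii})$. This leads to the weights in the statement. It also shows that the dual of the part of $\CR^p$ with $k_i$ variables of color $i$ has character $F^0_k$.

We claim that $\res$ is a chain map. The first term of Eq. \eqref{eq:hoch} gives the differential of $\CE^\bullet(M)$. The last term contributes nothing, since both $X_i(y)1$ and the expansion of $F$ are power series in the last variable. In a middle term, we have $X_i(y)X_j(y')=(y-y')^{K_{ij}}Z_{ij}(y,y')$, where $Z$ is symmetric under $(i,y)\leftrightarrow(j,y')$ and has bounded poles in each $P^a$. The function $(y-y')^{K_{ij}}F$ is antisymmetric under this exchange. It has no pole at $y=y'$, so its expansion does not depend on the order of these two variables. The middle term therefore equals its own negative.

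Suppose now that $M$ is concentrated in one flux. Then the $X_i(z)$ act by zero and $\CE^\bullet(M)$ has zero differential. Consider a cochain
\[
f(u_1,\dots,u_p;v)=\lambda_1(u_1)\cdots\lambda_p(u_p)\lambda_0(v)\,v'\,,\qquad v'\in M\,,
\]
where $\lambda_0$ is the constant term and each other $\lambda_\alpha$ is the coefficient of one linear monomial $X_{i,n}$. It is a cocycle, and $\res(f)$ extracts one Laurent coefficient of $F$. These coefficients separate the elements of $\CR^p$, whose graded pieces are finite-dimensional. Hence $\res:\Ext^p(B_K,M)\to\CE^p(M)$ is surjective, and by Lemma \ref{lem:bound} it is bijective.

The five lemma extends this conclusion to $M=B_K/\mathfrak{m}^L$, where $\mathfrak{m}$ is the augmentation ideal. Fix a flux and a cohomological degree. For large $L$, replacing the coefficients $B_K$ by $B_K/\mathfrak{m}^L$ changes the cohomology of neither complex, by part 1) of Lemma \ref{lem:bound} and the definition of $\CE^\bullet$.
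\end{proof}

\subsection{The bulk-boundary isomorphism}
\label{sec:bulkboundary}

The complex just obtained is built from $\CF_m$, whereas the dual of $\CM_m$ is built from $\CF_e$. They are related by a chain-level form of the symmetry of the tetrahedron index that exchanges magnetic and electric charges \cite{DGG}. Let $\Lambda'=\C[p'_{i,n}]$ be a second copy of $\Lambda$, and put $h_i(z)=z^{e_i}\exp(-\sum_n\frac1np'_{i,n}z^{-n})$.

\begin{lemma}
\label{lem:tetra}
The complexes of $\Lambda\otimes\Lambda'$-modules $(\CF_m\otimes\Lambda',d_h)$ and $(\Lambda\otimes\CF_e,d_g)$ are quasi-isomorphic, where $\Lambda$ acts on $\CF_m$ and $\Lambda'$ acts on $\CF_e$.
\end{lemma}

\begin{proof}
Let $\mathcal{X}$ be the space of polynomials $A(y;y')$ with coefficients in $\Lambda\otimes\Lambda'$ that are antisymmetric in each of two sets of colored variables and vanish whenever a $y$ equals a $y'$ of the same color. It is a first-quadrant bicomplex with
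\[
d_1A=\sum_i\Res_zh_i(z)A(z,y;y')\,,\qquad d_2A=\sum_i\Res_zg_i(z)A(y;z,y')\,.
\]
The construction is symmetric in $(g,m)$ and $(h,e)$, so it suffices to map $\mathcal{X}$ quasi-isomorphically to $\CF_m\otimes\Lambda'$.

Fix the number $k_i$ of variables $y$ of each color. Let $\Sigma$ be the ring of symmetric polynomials in them, over which the antisymmetric polynomials are free of rank one. Put $Y_i(z)=\prod(z-y)$, the product running over color $i$. Dividing $A$ by the product of all $y'-y$ with equal colors identifies $d_2$ with the Koszul differential, over $\Sigma\otimes\Lambda\otimes\Lambda'$, of the coefficients of the negative powers of $z$ in the series $g_iY_i$.

The series $g_iY_i$ has leading term $z^{m_i+k_i}$, and the remaining coefficients of these series freely generate $\Sigma\otimes\Lambda$ over $\Sigma$. If some $m_i+k_i$ is negative, the Koszul sequence contains $1$ and the complex is acyclic. Otherwise the sequence is regular. The quotient by it freely adjoins to $\Sigma\otimes\Lambda'$ the coefficients of monic polynomials $g_iY_i=\prod(z-w)$ of degree $m_i+k_i$.

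The $d_2$-homology is therefore $\CF_m\otimes\Lambda'$, in the row with no variables $y'$. The projection to it substitutes $\sum w^n-\sum y^n$ for $p_{i,n}$. This expression is unchanged when $z$ is added to both sets of variables, so the projection intertwines $d_1$ and $d_h$.
\end{proof}

These maps preserve weights if $p_{i,n}$ and $p'_{i,n}$ have weight $n$ and, in color $i$, the monomials $y^n$ and $y'^{\,n}$ of $\mathcal{X}$ have weights $n+1+e_i$ and $n+1+m_i$. After adding $\frac12m\cdot e$, these are the weights of Proposition \ref{prop:residue} and Section \ref{sec:monopoles}.

\begin{theorem}
\label{thm:bulkboundary}
For every symmetric matrix $K$ with positive even entries, there is an isomorphism of vector spaces
\[
\Ext^\bullet_{B_K}(B_K,B_K)\simeq\bigoplus_{m\in\Z^r}H^\bullet(\CM_m,Q)
\]
preserving flux, weight, and cohomological degree.
\end{theorem}

\begin{proof}
Tensor both complexes of Lemma \ref{lem:tetra} with the Koszul complex of the elements $p'_{i,n}-\sum_jK_{ij}p_{j,n}$. This preserves quasi-isomorphisms. On $\CF_m\otimes\Lambda'$ the sequence is regular and imposes $h=g^K$, so we obtain the complex of Proposition \ref{prop:residue}. On the other side we obtain the transpose of Eq. \eqref{eq:BRST}: the ring $\Lambda$ is dual to $\C[b]$, the Koszul generators are dual to the $c_{i,n}$, and $p'_{i,n}$ acts on $\CF_e$ as the transpose of $\rho_{i,n}$.
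\end{proof}

\subsection{The monopole superpotential}
\label{sec:superpotential}

For the rest of the paper $K_{ij}=2\min(i,j)$. The superpotential of $\CT_r$ is a sum of bare monopole operators of fluxes
\[
m^{(i)}=\delta_{i-1}-2\delta_i+\delta_{i+1}\,,\qquad 1\leq i<r\,.
\]
In our notation they are $\psi_{i,0}\psi_{i,1}V_{m^{(i)}}$, with $R=2$, $J=1$, and $S=0$. The coupling $t_i$ of such a term has cohomological degree $0$, weight $0$, and flux $-m^{(i)}$.

Accordingly, a \emph{monopole deformation} of $B_K$ is a vertex algebra $\CB$ over $\C[t]=\C[t_1,\dots,t_{r-1}]$, graded by flux and weight and free as a graded module, with $\CB/(t)=B_K$. We require each first-order deformation $\CB/(t_i^2,\,t_j:j\neq i)$ to be non-trivial as a graded deformation.

\begin{proposition}
\label{prop:deform}
Monopole deformations of $B_K$ exist. The fiber of any of them at $t_1=\dots=t_{r-1}=1$ is isomorphic to $B_r$.
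\end{proposition}

\begin{proof}
We use a form of the quasi-particle relations of \cite{FS,Georgiev}. Let $i\leq j$, $n=i+j$, and $d<2i$. In the free differential algebra on $x$, the expression $x^a\pd^d(x^{n-a})$ depends polynomially on $a$, with degree at most $d$. Lagrange interpolation at the $2i$ points $0,\dots,i-1,j+1,\dots,n$ gives
\begin{equation}
\label{eq:interp}
x^i\pd^d(x^j)=\sum_{a=0}^{i-1}\Big(\kappa_a\,x^a\pd^d(x^{n-a})+\kappa_{n-a}\,x^{n-a}\pd^d(x^a)\Big)
\end{equation}
with nonzero constants $\kappa_a$. If $i=j$, then $\kappa_a=\kappa_{n-a}$.

For existence, give $x$ flux $\delta_r-\delta_{r-1}$ and put $\tau_j=\prod_{l<r}t_l^{\min(l,j)}$. Let $\CB\subset B_r[t]$ be generated over $\C[t]$ by the elements $X_j=\tau_jx^j$, which have flux $\delta_j$. A term of Eq. \eqref{eq:interp} vanishes in $B_r$ if $n-a>r$. Otherwise $\tau_i\tau_j/\tau_a\tau_{n-a}$ is a monomial divisible by $t_i^{i-a}$, by concavity of $\min(l,-)$. Hence $\CB/(t)$ is a quotient of $B_K$. In each $S$-charge and weight, the rank of $\CB$ is the dimension of $B_r$. By (F2) and Nakayama's lemma, $\CB$ is free and $\CB/(t)=B_K$. Modulo $t_i^2$, and with $X_0=1$, we have
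\[
X_i\pd^{2i-2}X_i=\kappa_{i-1}t_i\big(X_{i-1}\pd^{2i-2}X_{i+1}+X_{i+1}\pd^{2i-2}X_{i-1}\big)\,.
\]
The expression in parentheses is nonzero in $B_K$: it is $2X_2$ if $i=1$, and otherwise pairs non-trivially with $\Delta(w)=(w_1-w_2)^{2i-2}$. The generator $X_i$ has only one homogeneous lift, because $B_r$ is one-dimensional in $S$-charge and weight $i$. The first-order deformation along $t_i$ is therefore non-trivial.

Now let $\CB$ be any monopole deformation. It is generated by homogeneous lifts $X_j$, by Nakayama's lemma. By (F2), it vanishes when the weight is less than the $S$-charge, so the fields $X_j(z)$ commute. In $S$-charge and weight $n$, it is freely generated by $X_n$ for $1\leq n\leq r$ and vanishes for $n>r$. Thus $X_1^{r+1}=0$ and $X_1^n=a_nX_n$, where by homogeneity $a_n$ is a scalar multiple of a monomial in $t$.

Suppose that $a_i\neq0$ and $a_{i+1}=0$ for some $i<r$. Eq. \eqref{eq:interp} with $x=X_1$ and $j=i$ then gives $X_i\pd^dX_i=0$ for all $d<2i$. A first-order correction along $t_i$ to any other relation $X_j\pd^dX_l=0$ would have flux $\delta_j+\delta_l+m^{(i)}$. Its $i$th coordinate is negative, so the correction vanishes. All relations of $B_K$ then hold to first order along $t_i$, contradicting non-triviality. Hence every $a_n$ is nonzero, and $x\mapsto X_1$ maps $B_r$ onto the fiber at $t=1$. This map is an isomorphism by (F2).
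\end{proof}

In view of Theorem \ref{thm:bulkboundary} and Proposition \ref{prop:deform}, we define the \emph{algebra of local operators} of the $HT$-twisted theory $\CT_r$ to be
\[
\CV_r=\Ext^\bullet_{B_r}(B_r,B_r)\,.
\]
For $r=1$ there is no superpotential, and $\CV_1\simeq\bigoplus_mH^\bullet(\CM_m)$.

\subsection{The BPS bound}
\label{sec:BPS}

We first find the lightest operator in each sector of the theory without superpotential. Put $\ve(m)=\sum_i\ve_i$, where
\[
\ve_i=\begin{cases}\frac12m_ie_i&\text{if }m_i,e_i\geq0\,,\\[2pt] \frac12|\min(m_i,e_i)|\,(|m_i-e_i|+1)&\text{otherwise}\,.\end{cases}
\]
Each $\ve_i$ is a non-negative integer, since $e_i$ is even.

\begin{lemma}
\label{lem:lightest}
The cohomology $H^\bullet(\CM_m)$ vanishes in weights below $\ve(m)$ and is one-dimensional in weight $\ve(m)$.
\end{lemma}

\begin{proof}
Filter $\CM_m$ by $\#c-\#b$. The leading differential is multiplication by $\sum_i\Res_zz^{m_i}\phi_i(z)\psi_i(z)$, and it suffices to prove the assertion for its cohomology. Put $n_i=\max(0,-m_i)$. This differential is a Koszul differential on the modes $\phi_{i,n},\psi_{i,n}$ with $n<n_i$. Its cohomology is freely generated by all the other variables, subject to Gauss's law, from $\prod_i\psi_{i,0}\cdots\psi_{i,n_i-1}V_m$.

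The remaining modes of $b,c,\psi$ have positive weight and those of $\phi$ have non-negative weight. There is thus a unique lightest state. In color $i$ it has the additional factor $\phi_{i,n_i}^{e_i+n_i}$ if $e_i+n_i\geq0$, and the next $-e_i-n_i$ modes of $\psi_i$ otherwise. Adding up the weights gives $\ve(m)$.
\end{proof}

\begin{lemma}
\label{lem:arith}
The function $\ve$ has the following properties.
\begin{itemize}
\item[1)] It is positive for $m\neq0$, and each set $\{m:\ve(m)\leq N\}$ is finite.
\item[2)] $\ve(m)\geq\max(S(m),-2S(m))$.
\item[3)] If $S(m)=1$ and $\ve(m)=1$, then $m=\delta_1$. If $S(m)=-1$ and $\ve(m)=2$, then $m=\delta_{r-1}-\delta_r$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\ve(m)\leq N$, then $m_i,e_i\geq-2N$ and $m_ie_i\leq\max(2N,4N^2)$ for all $i$. Since $K$ is positive definite, this proves 1).

Write $e_i=2s_i$ and set $s_0=0$, $s_{r+1}=s_r$. Then $S(m)=s_r$ and $m_i=2s_i-s_{i-1}-s_{i+1}$. We use the following observation:
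\begin{equation}
\label{eq:max}
\text{if $s_i>0$ and $s_i\geq s_{i+1}$, then $m_l>0$ and $\ve_l\geq s_i$ for some $1\leq l\leq i$.}
\end{equation}
Indeed, take the first $l$ at which the maximum of $s_0,\dots,s_i$ is attained. Then $m_l\geq1$ and $\ve_l=m_ls_l$.

If $s_r>0$, Eq. \eqref{eq:max} with $i=r$ gives 2). Suppose $s_r<0$. If $m_r\neq e_r$, then $\ve_r\geq2|s_r|$. If $m_r=e_r$, then $\ve_r=|s_r|$ and $s_{r-1}=|s_r|$, and Eq. \eqref{eq:max} with $i=r-1$ supplies another $|s_r|$. This proves 2).

Suppose $s_r=\ve(m)=1$. By Eq. \eqref{eq:max}, the only nonzero $\ve_l$ has $m_l>0$. All $m_i$ are therefore non-negative, and $S(m)=1$ forces $m=\delta_1$.

Finally, suppose $s_r=-1$ and $\ve(m)=2$. The inequality $\ve_r\leq2$ gives $m_r\in\{-2,-1\}$. If $m_r=-2$, then $\ve_r=1$ and $s_{r-1}=1$. In that case either $s_{r-2}\leq1$, so that $\ve_{r-1}=m_{r-1}\geq2$, or $s_{r-2}\geq2$ and Eq. \eqref{eq:max} gives some $\ve_l\geq2$ with $l<r$. Both are impossible. Thus $m_r=-1$, $s_{r-1}=0$, and $\ve_r=2$. The other $\ve_i$ vanish, so $s_i\geq0$ for $i<r$, and Eq. \eqref{eq:max} forces $s_i=0$. This says that $m=\delta_{r-1}-\delta_r$.
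\end{proof}

These estimates survive the superpotential.

\begin{theorem}
\label{thm:BPS}
In each cohomological degree, $S$-charge, and spin, the dimension of $\CV_r$ is at most that of $\bigoplus_mH^\bullet(\CM_m)$. In particular, each spin eigenspace of $\CV_r$ is finite-dimensional, every nonzero homogeneous operator satisfies
\[
J\geq\tfrac32|S|\,,
\]
and the operators of spin $0$ are the multiples of the identity. The trace of $(-1)^Rq^J\eta^S$ on $\CV_r$ is the superconformal index \eqref{eq:index}.
\end{theorem}

\begin{proof}
Filter the rings $P^a$ attached to $B_r$ by placing the modes of $x(z)^j$ in filtration degree $\deg\tau_j$. The existence part of Proposition \ref{prop:deform} shows that $\gr B_r=B_K$, and rescaling $x(z)$ gives $\gr P^a=P^{(a,2a,\dots,ra)}$. The maps $P^a\to P^{a+1}$ remain surjective on associated graded spaces, so we can split all these filtrations compatibly. This identifies the mode algebras of $B_r$ and $B_K$ as topological vector spaces graded by $S$-charge and weight. Their products, and their actions on the vacuum modules, agree up to terms of lower filtration degree.

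Fix an $S$-charge $s$ and a weight. For either algebra $B$, let $B_{>L}$ be the submodule of $S$-charge greater than $L$. A cochain of charge $s$ in $C^\bullet(B,B/B_{>L})$ involves only arguments of total charge at most $L-s$, and hence only finitely many fluxes. The complex for $B_r$ therefore has a finite filtration whose associated graded is the complex for $B_K$.

The truncation is harmless in a range of degrees: $\Ext^p(B,B_{>L})$ vanishes in charge $s$ if $L\geq s+rp$. For $B_K$ this is part 1) of Lemma \ref{lem:bound}. For $B_r$ the same induction applies to the modules $P^a_j$, since by (F1) each kernel in their tower is another such module, shifted by an $S$-charge of at most $r$.

Given $p_0$, take $L$ large. By Theorem \ref{thm:bulkboundary}, we get a spectral sequence whose first page is $\bigoplus_{S(m)=s}H^\bullet(\CM_m)$ and whose limit is $\CV_r$, in degrees at most $p_0$. This proves the bound on dimensions. By Lemmas \ref{lem:lightest} and \ref{lem:arith}, the direct sum is finite-dimensional in our weight, so we may choose $p_0$ above all of its degrees. The first page then vanishes in degree $p_0$, and the Euler characteristic in lower degrees is the same on every page. This gives the index. The remaining assertions follow from the same two lemmas and $J=J_B+\frac12S$.
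\end{proof}

\section{Supersymmetry Enhancement}
\label{sec:susy}

We now construct the superconformal structure. Throughout this section $B=B_r$ and $U$ is its mode algebra. We first realize $\fk$ in the Hochschild cohomology of $U$, and then let that cohomology act on $\CV_r$. The idea that a quantization induces an odd operator on classical $\Ext$ groups appears in a finite-dimensional setting in \cite{BG}.

\subsection{Quantizing the mode algebra}
\label{sec:quantize}

It is well known that the minimal model $M_0$ quantizes $B$; see \cite{FF}, and \cite{BN} for a recent treatment. We need the corresponding statement for $U$.

Put $\ell_n=x_{-n-2}$. By (F1), each homogeneous component of $U$ consists of the possibly infinite combinations of Gordon monomials $\prod_{n\in\Z}\ell_n^{f_n}$ of the given degree. The \emph{depth} of a monomial is $\sum_{n>0}nf_n$. Let $I_N\subset U$ consist of the combinations of Gordon monomials of depth greater than $N$. There are finitely many Gordon monomials in any finite set of modes, so the $I_N$ define the topology of $U$.

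Let $\widehat U$ be the algebra spanned by the endomorphisms of $\bigoplus_jM_j$ that preserve each summand and are homogeneous for the level. Let $\widehat I_N$ be the left ideal of those that vanish on levels at most $N$. We send a Gordon monomial to the product $\prod L_n^{f_n}$, with indices increasing from left to right. Monomials of depth greater than $N$ land in $\widehat I_N$, so this extends to a linear map $u\mapsto\hat u$ from $U$ to $\widehat U$. It sends $x(z)$ to the stress tensor $T(z)$. Acting on the vacuum gives a map $v\mapsto\hat v$ from $B$ to $M_0$.

\begin{lemma}
\label{lem:flat}
Both maps are injective. There are continuous bilinear maps $\mu_i:U\times U\to U$ and $\mu_i:U\times B\to B$, preserving $J_A$ and lowering $S$ by $i$, such that
\[
\hat u\,\hat v=\sum_{i\geq0}\widehat{\mu_i(u,v)}
\]
for $u\in U$ and for $v$ in $U$ or $B$. The maps $\mu_0$ are the product of $U$ and its action on $B$.
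\end{lemma}

\begin{proof}
By the Jacobson density theorem, $\widehat U/\widehat I_N$ is generated by the class of $1$ as a Virasoro module. Let $F_s$ be the span of the vectors obtained from it using at most $s$ modes. The associated graded space is a cyclic module for commuting modes $\ell_n$, killed by all monomials of depth greater than $N$. The last statement of (F3) shows that $x(z)^{r+1}=0$ on it. By (F1), it is spanned by the Gordon monomials of depth at most $N$.

Consider the Gordon monomials of depth $n$ with $J_A=d$ and $f_0=r-j$. Their positive and negative modes can be chosen independently, subject to $f_{\pm1}\leq j$. By (F3) there are $\dim M_j[n]\cdot\dim M_j[n+d]$ of them. The sum over $j$ and $n\leq N$ is exactly the dimension of the degree $d$ part of $\widehat U/\widehat I_N$. The spanning set is therefore a basis.

Consequently $u\mapsto\hat u$ identifies the part of $U/I_N$ of $S$-charge at most $s$ with $F_s$, and induces an isomorphism of $U$-modules $U/I_N\simeq\gr(\widehat U/\widehat I_N)$. In particular, $I_N$ is an ideal. Letting $N$ grow, we see that the map is injective and that its image is a filtered subalgebra with associated graded $U$. This defines the $\mu_i$ on $U$. Likewise $\gr M_0$ is a quotient of $B$, and equals $B$ by (F1) and (F3).

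Continuity follows from three facts: $\widehat I_N$ is a left ideal; $\widehat I_{N+|d|}\,\hat v\subset\widehat I_N$ for $v\in U$ with $J_A=d$; and each vector of $M_0$ is killed by some $\widehat I_N$.
\end{proof}

Call a series in $z_1,\dots,z_n$ with coefficients in $U$ \emph{regular} if, modulo each $I_N$, it becomes a power series after multiplication by a power of $z_1\cdots z_n$. Regular series can be restricted to the diagonal. Let $\Phi_n$ be the component of $S$-charge $n-1$ of $T(z_1)\cdots T(z_n)$, under the identification of Lemma \ref{lem:flat}.

\begin{lemma}
\label{lem:wick}
Expanding in the region $|z_1|\gg\dots\gg|z_n|$, we have
\begin{equation}
\label{eq:wick}
\Phi_n=\sum_{i<j}\frac{x(z_i)+x(z_j)}{(z_i-z_j)^2}\prod_{l\neq i,j}x(z_l)+\Psi_n
\end{equation}
with $\Psi_n$ regular. The series $\Psi_2$ is symmetric, and
\[
\Psi_{r+1}(z,\dots,z)=\alpha\,x^{r-1}x''+\beta\,x^{r-2}(x')^2
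\]
for some constants $\alpha,\beta$, where $\beta=0$ if $r=1$.
\end{lemma}

\begin{proof}
Move the annihilation part of each $T(z_i)$ to the right. Modulo terms of charge at most $n-2$, the product becomes the nested normally-ordered product, which is regular, plus the single contractions
\[
\Big(\frac{2x(z_j)}{(z_i-z_j)^2}+\frac{x'(z_j)}{z_i-z_j}\Big)\prod_{l\neq i,j}x(z_l)\,.
\]
Each contraction differs from the corresponding term of Eq. \eqref{eq:wick} by a regular series with diagonal value $-\frac12x''x^{n-2}$. The charge $1$ part of $[T(z_1),T(z_2)]$ is the difference of the two expansions of $(x(z_1)+x(z_2))/(z_1-z_2)^2$, so $\Psi_2$ is symmetric.

For $n=r+1$, the normally-ordered product restricts on the diagonal to the field of $L_{-2}^{r+1}|0\rangle$. By (F3), its charge $r$ part comes from monomials with $r$ factors and level $2r+2$. These are $L_{-4}L_{-2}^{r-1}$ and, if $r\geq2$, $L_{-3}^2L_{-2}^{r-2}$.
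\end{proof}

\subsection{The superconformal structure}
\label{sec:structure}

Let $\fg^n$ be spanned by the continuous operations $U^{n+1}\to U$ and $U^n\times B\to B$; in particular $\fg^{-1}=U$. Regarded as multilinear operations on $U\oplus B$, they form a graded Lie algebra $\fg$ under the Gerstenhaber bracket \cite{Gerstenhaber}. Associativity in Lemma \ref{lem:flat} gives
\begin{equation}
\label{eq:MC}
[\mu_0,\mu_0]=0\,,\qquad[\mu_0,\mu_1]=0\,,\qquad[\mu_1,\mu_1]=-2[\mu_0,\mu_2]\,.
\end{equation}
We equip $\fg$ with the differential $[\mu_0,-]$. The operations with values in $B$ form a dg ideal $C$, which up to signs is the complex $C^\bullet(B,B)$. The bracket on $C$ is the graded commutator of its product, and $\fg$ acts on $C$ by derivations of that product. Thus $H^\bullet(\fg)$ acts on $\CV_r$ by derivations. The quotient $\fg/C$ is the continuous Hochschild complex of $U$.

For $f\in\C[z^{\pm1}]$, put
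\[
\theta^+[f]=\Res_zf(z)x(z)\in\fg^{-1}
\]
and define continuous derivations of $U$ by
\[
S[f]:x\mapsto fx\,,\qquad G[f]:x\mapsto fx'+\tfrac32f'x\,.
\]
They are well defined because they preserve the relation $x(z)^{r+1}=0$. All three are cocycles of $\fg/C$. If $f$ is a polynomial, then $\theta^+[f]$ acts on $B$ by zero and the two derivations descend to $B$, so we obtain cocycles of $\fg$.

The cocycle $\mu_1$ will provide $\theta^-[1]$. The next lemma is what allows us to extend it to a current.

\begin{lemma}
\label{lem:local}
For $f,g\in\C[z^{\pm1}]$, the cocycle
\[
\nu=[S[f],[S[g],\mu_1]]+[S[fg],\mu_1]
\]
is exact in $\fg/C$. If $f$ and $g$ are polynomials, it is exact in $\fg$.
\end{lemma}

\begin{proof}
We may assume that $f$ and $g$ are monomials, so that $\nu$ is homogeneous. Let $U_\nu=U[\hbar]/(\hbar^2)$, with the associative product $u*v=uv+\hbar\,\nu(u,v)$ and unit $1$. We must split this deformation. Let $\Phi_n^\nu$ be the coefficient of $\hbar$ in $x(z_1)*\dots*x(z_n)$. This construction is linear in the cocycle, and applied to $\mu_1$ it gives $\Phi_n$.

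Work over $\C[t,t']/(t^2,t'^2)$. Let $h=1+tf+t'g$, and let $\gamma=\exp S[\log h]$ be the automorphism $x(z)\mapsto h(z)x(z)$. Since $\log h=tf+t'g-tt'fg$, the cocycle $\nu$ is the coefficient of $tt'$ in $\gamma^{-1}\mu_1(\gamma-,\gamma-)$. Hence $\Phi^\nu_n$ is the coefficient of $tt'$ in $h(z_1)\cdots h(z_n)\,\gamma^{-1}\Phi_n$.

Under this transformation the singular terms of Eq. \eqref{eq:wick} become
\[
\frac{h(z_j)x(z_i)+h(z_i)x(z_j)}{(z_i-z_j)^2}\prod_{l\neq i,j}x(z_l)\,.
\]
They are linear in $h$ and so have no $tt'$ coefficient. Therefore $\Phi^\nu_n$ is regular and $\Phi_2^\nu$ is symmetric. On the diagonal, $\Psi_{r+1}$ becomes
\[
\alpha\,x^{r-1}(hx''-2h'x'-h''x)+\beta\,x^{r-2}\big(h(x')^2-2h'xx'\big)+(2\alpha+\beta)\frac{(h')^2}{h}x^r\,.
\]
Only the last term is nonlinear in $h$, and we find
\[
\Phi^\nu_{r+1}(z,\dots,z)=2(2\alpha+\beta)f'g'\,x^r\,.
\]
This is a multiple of $x^r$, so it can be absorbed by a shift of $x$. Namely, the series
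\[
\tilde x(z)=x(z)-\hbar\,\frac{2(2\alpha+\beta)}{r+1}\,f'(z)g'(z)
\]
has commuting coefficients in $U_\nu$ and satisfies $\tilde x(z)^{*(r+1)}=0$.

For each $N$ and all large $N'$, the subspace $I_{N'}+\hbar I_N$ is a left ideal of $U_\nu$. By continuity of $\nu$, the series $\tilde x(z)$ acts as a field on the quotient, and the class of $1$ generates a $B$-module under it. Passing to the limit, $x(z)\mapsto\tilde x(z)$ extends to a continuous map $U\to U_\nu$. It is multiplicative on the dense subring of polynomials in the modes, hence on $U$. It has the form $\mathrm{id}+\hbar\lambda$, and multiplicativity reads $\nu=[\lambda,\mu_0]$.

If $f$ and $g$ are polynomials, then $\nu$ also makes $B_\nu=B[\hbar]/(\hbar^2)$ a discrete $U_\nu$-module. We have $\mu_1(x_n,1)=0$ for all $n$, where $1\in B$, and $\gamma$ preserves both $1$ and the span of the $x_n$. Thus $\nu(x_n,1)=0$, and $\tilde x(z)*1$ has no pole. There is consequently a $U$-linear map $B\to B_\nu$ with $1\mapsto1$. Writing it as $\mathrm{id}+\hbar\lambda$ extends the identity $\nu=[\lambda,\mu_0]$ to $\fg$.
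\end{proof}

\begin{theorem}
\label{thm:main}
For every $r\geq1$, the algebra $\CV_r$ of local operators of $\CT_r$ has an $N=2$ superconformal structure. The map $\chi$ is injective; in particular, the operators $\sigma,Q^\pm,\Gamma$ are nonzero.
\end{theorem}

\begin{proof}
We verify Eq. \eqref{eq:N=2} in $H^\bullet(\fg/C)$ for Laurent polynomials and, by the same computation, in $H^\bullet(\fg)$ for polynomials. The brackets among $G$, $S$, and $\theta^+$ follow directly from their definitions.

The element $\theta^+[f]$ is quantized by $\Res_zf(z)T(z)$. Up to an overall sign, $[\mu_1,\theta^+[f]]$ is the leading term of the commutator with this operator on $U$, and of its action on $B$ when $f$ is a polynomial. The Virasoro relations identify it with the derivation $x\mapsto fx'+2f'x$. We can therefore choose $\theta=\pm\mu_1$ so that
\begin{equation}
\label{eq:key}
[\theta,\theta^+[f]]=G_A[f]\,,\qquad\text{where }G_A[f]=G[f]+\tfrac12S[f']\,.
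\end{equation}
Define $\theta^-[f]=-[S[f],\theta]$. As $\theta$ has $S$-charge $-1$, we have $\theta^-[1]=\theta$. Lemma \ref{lem:local} says that
\[
[S[f],\theta^-[g]]=-\theta^-[fg]\,.
\]
Bracketing Eq. \eqref{eq:key} with $S[g]$ gives
\[
[\theta^+[f],\theta^-[g]]=G_A[fg]-S[fg']=G[fg]+\tfrac12S[f'g-fg']\,.
\]

By Eq. \eqref{eq:MC}, $[\theta,\theta]=0$ in cohomology. Bracketing this with $S[f]$ gives $[\theta^-[f],\theta]=0$ for all $f$, and bracketing again with $S[g]$ gives $[\theta^-[f],\theta^-[g]]=0$. Eq. \eqref{eq:key} and $[\theta,\theta]=0$ also imply $[G_A[f],\theta]=0$, whence
\[
[G_A[f],\theta^-[g]]=[S[fg'],\theta]=-\theta^-[fg']\,.
\]
This is equivalent to the remaining relation of Eq. \eqref{eq:N=2}.

We now have compatible homomorphisms $\fk_+\to H^\bullet(\fg)$ and $\fk\to H^\bullet(\fg/C)$. The first makes $\fk_+$ act on $\CV_r$ by derivations. The elements $G[z]$ and $S[1]$ are the grading operators $J$ and $S$ of $U$ and $B$, and hence of $\CV_r$.

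Let $\chi$ be the composite of the second homomorphism with the connecting map $H^\bullet(\fg/C)\to H^{\bullet+1}(C)$. Explicitly, $\chi(b)$ is the class of $[\mu_0,\tilde b]$, where $\tilde b\in\fg$ lifts a representative of $b$. It vanishes on $\fk_+$. For a cocycle $a\in\fg$, the Jacobi identity gives
\[
[a,[\mu_0,\tilde b]]=(-1)^{|a|}[\mu_0,[a,\tilde b]]\,,
\]
which proves Eq. \eqref{eq:chi}. If $a$ lies in $C$, so does $[a,\tilde b]$, and the same identity shows that $\chi(b)$ is supercentral.

It remains to prove injectivity. The class $\chi(\theta^+[z^{-n-1}])$ is $\pm x_n\in\Ext^0(B,B)=B$, so $\chi(\theta^+[f])=0$ only if $f$ is a polynomial. The kernel of $\chi$ in $\fk$ is graded by $S$-charge and stable under $\fk_+$. If it contains $G_A[f]+S[g]$, then bracketing with $\theta^+[1]$ and $\theta^+[z]$ shows that $f'+g$ and $z(f'+g)-f$ are polynomials, so $f$ and $g$ are. If it contains $\theta^-[g]$, then it contains $G_A[g]-S[g']$, and again $g$ is a polynomial. The kernel is therefore $\fk_+$.
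\end{proof}

The four operators $\sigma,Q^\pm,\Gamma$ all have $R$-charge $1$, as a stress tensor multiplet requires. By construction, the $A$-twist supercharge $\theta^-[1]$ is the class that deforms the boundary algebra $B_r$ towards the $(2,2r+3)$ minimal model. This is the boundary algebra proposed for the $A$-twist in \cite{GKS}.

\subsection{Topological twists}
\label{sec:twists}

Combining the symmetry with the BPS bound gives the rank $0$ part of the conjecture.

\begin{corollary}
\label{cor:twists}
The Higgs and Coulomb branch chiral rings of $\CV_r$, and the cohomologies of its $A$- and $B$-twists, are all equal to $\C$. In particular, $I_r(q,-q^{\pm1/2})=1$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:BPS} gives $J_A,J_B\geq\frac23J$. The eigenspaces of $J_A$ and $J_B$ are thus finite-dimensional, and both kernels are spanned by the identity. This proves the assertion about chiral rings.

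For the twists we use the homotopy argument of \cite{GRW}. Eq. \eqref{eq:N=2} gives
\[
[\theta^+[1],\theta^-[z]]=J_B\,,\qquad[\theta^-[1],\theta^+[z]]=J_A\,.
\]
Hence $\theta^+[1]$ is acyclic on each eigenspace of $J_B$ with nonzero eigenvalue, and likewise for $\theta^-[1]$ and $J_A$. The two specializations of the index are the graded Euler characteristics of these complexes.
\end{proof}

An additional flavor symmetry or a marginal operator would contribute to $\CV_r$ in spin $1$, as would the larger $R$-symmetry of a theory with $\CN>4$. None of these occurs.

\begin{corollary}
\label{cor:low}
The operators $1,\sigma,Q^+,Q^-$ form a basis of the subspace of $\CV_r$ with $J\leq\frac32$. In the spectral sequence of Theorem \ref{thm:BPS}, the supercurrents $Q^+$ and $Q^-$ are represented, up to nonzero scalars, by
\[
\phi_{1,0}^2\cdots\phi_{r,0}^2\,V_{\delta_1}\qquad\text{and}\qquad\psi_{r,0}\psi_{r,1}\,V_{\delta_{r-1}-\delta_r}\,.
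\]
\end{corollary}

\begin{proof}
Weights are integers, so by Theorem \ref{thm:BPS} the only possible values of $(S,J)$ are $(0,0)$, $(0,1)$, and $(\pm1,\frac32)$. By Lemmas \ref{lem:lightest} and \ref{lem:arith}, the first page in degrees $(\pm1,\frac32)$ is spanned by the two displayed monopoles. They survive because $Q^\pm\neq0$. There are no operators of degree $(-1,\frac12)$, so the acyclic differential $\theta^+[1]$ embeds degree $(0,1)$ into degree $(1,\frac32)$. The former is therefore spanned by $\sigma$.
\end{proof}

Since $\psi_{r,0}V_{\delta_{r-1}-\delta_r}$ is the bare monopole of its sector, these are the two dressed monopole operators singled out in \cite{GY,GKS}.

\subsubsection{Example: the Gang--Yamazaki theory}

For $r=1$ we have $K=2$, and the results above apply directly to the BRST cohomology $\bigoplus_mH^\bullet(\CM_m)$. In flux $0$ and weight $1$, the complex is spanned by $b_1$, $c_1$, and $\phi_0\psi_0$, with $Qb_1=-\phi_0\psi_0-2c_1$. The surviving class $c_1$ is the current of the topological symmetry, and corresponds to a multiple of $\sigma$. The supercurrents are $\phi_0^2V_1$ and $\psi_0\psi_1V_{-1}$. Their supercharges $\theta^\pm[1]$ map the flux $m$ sector to the flux $m\pm1$ sector, and each pairs off every local operator other than the identity.

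\end{document}
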